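\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{th:main}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\vol}{\operatorname{vol}}

\title[The twisted Calabi-Yau equation on surfaces]{The twisted Calabi-Yau equation on surfaces via Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Garcia-Fernandez, Rubio, Shahbazi and Tipler says that, on a compact complex surface where the twisted Calabi-Yau equation is solvable, positive Aeppli classes parametrize the solutions. We give a short proof which uses no Riemannian curvature and no classification of surfaces. The Lee form of a solution defines an instanton on a trivial bundle. This instanton is flat by Stokes' theorem, and in the non-K\"ahler case its integration gives holomorphic coordinates in which the solution is explicit. We also show that uniqueness has to be understood modulo automorphisms precisely when the surface is non-K\"ahler with abelian fundamental group.
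\end{abstract}

\maketitle

\section{Introduction}

By Yau's theorem \cite{Yau}, every K\"ahler class on a compact K\"ahler manifold with a holomorphic volume form contains exactly one Ricci-flat K\"ahler metric. In their study of the Hull-Strominger system, Garcia-Fernandez, Rubio, Shahbazi and Tipler \cite{GRST} proposed a non-K\"ahler counterpart of this statement, in which Aeppli classes replace K\"ahler classes. Its basic instance is the \emph{twisted Calabi-Yau equation}, which they solved on compact complex surfaces \cite[Thm.~2.15]{GRST}. The purpose of this note is to give an elementary proof of that result.

The argument in \cite{GRST} goes through the classification of hermitian Einstein-Weyl surfaces by Gauduchon and Ivanov \cite{GI}, results of Gauduchon, Belgun and Kato on Hopf surfaces \cite{Gau95,Belgun,Kato}, and the computation of Aeppli cohomology in class VII \cite{ADT}. The surfaces that appear are those in Boyer's classification of hyperhermitian four-manifolds \cite{Boyer}. The most direct treatment of the metrics that we know is by Zhang and Zhou \cite[Sec.~3]{ZZ}, within their classification of pluriclosed solitons (see also \cite[Thm.~8.26]{GFS}). Starting from a formula for the Ricci tensor, they show by Bochner's method that the Lee form is parallel, split the universal cover by de Rham's theorem, recognize the Einstein three-dimensional factor as a round sphere, and recover the complex structure from a flat cone. These works deal with more general equations. For the twisted Calabi-Yau equation, we will see that this chain of arguments can be replaced by one application of Stokes' theorem and the integration of a flat connection.

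\subsection{Summary of results}

Let $X$ be a compact connected complex surface. An $\SU(2)$-structure on $X$ is a pair $(\Psi,\omega)$, consisting of a smooth $(2,0)$-form and a positive $(1,1)$-form, such that $\Psi\wedge\overline\Psi=\omega^2/2$. Its Lee form $\theta$ is defined by $d\omega=\theta\wedge\omega$, and the twisted Calabi-Yau equation reads
\begin{equation}\label{eq:tCY}
d\Psi=\theta\wedge\Psi,\qquad d\theta=0,\qquad dd^c\omega=0,
\end{equation}
where $d^c=i(\dbar-\partial)$. A solution has a class $[\omega]$ in the Aeppli cohomology group
$$
H^{1,1}_A(X,\RR)=\frac{\{\eta\in\Omega^{1,1}_\RR \;|\; dd^c\eta=0\}}{\{(d\xi)^{1,1}\;|\;\xi\in\Omega^1_\RR\}}.
$$
A class is \emph{positive} if it contains a positive form. We write $\Aut_0(X)$ for the identity component of the group of biholomorphisms of $X$.

\begin{mainthm}
Assume that $X$ admits a solution of \eqref{eq:tCY}. Then every positive Aeppli class contains a solution, and any two solutions in the same class are related by
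$$
(\Psi',\omega')=(\lambda\,\varphi^*\Psi,\varphi^*\omega),\qquad \lambda\in\CC,\quad |\lambda|=1,\quad \varphi\in\Aut_0(X).
$$
If $X$ is K\"ahler or $\pi_1(X)$ is non-abelian, one can take $\varphi=\Id$. Otherwise, every positive class contains infinitely many solutions with distinct $\omega$.
\end{mainthm}

The statement in \cite{GRST} does not mention $\varphi$. Thus we obtain it literally in all the cases where it is literally true. In the remaining ones the automorphism cannot be omitted (see Example \ref{ex:Hopf}), because the coordinates that put a solution in standard form depend on the solution. Uniqueness of the non-K\"ahler metric up to biholomorphism and scale is also contained in \cite[Thm.~1.2]{ZZ}.

The proof rests on Proposition \ref{prop:MC}. Rotating $\theta$ by the quaternionic structure gives three one-forms, which we regard as an $\SU(2)$-connection on the trivial bundle. Equation \eqref{eq:tCY} makes this connection anti-self-dual, and therefore flat. The construction is modelled on the 't~Hooft ansatz (see \cite{AHS}), and the vanishing is the usual Chern-Simons argument. Our contribution is to use them in place of the curvature and classification results above.

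In the non-K\"ahler case we use only textbook tools: the theorems of Stokes, Frobenius, Hodge, Hartogs and Poincar\'e-Hopf, covering spaces, and the maximum principle. In the K\"ahler case, the existence statement amounts to Yau's theorem together with the fact that positive Aeppli classes are K\"ahler classes. As in \cite{GRST}, we quote the former. The latter is used implicitly in \cite{GRST}, and we deduce it from the Nakai-Moishezon criterion of Buchdahl and Lamari. Both results are stated in Section \ref{subsec:Kahler}. No result of \cite{GRST} is used.

\section{The twisted Calabi-Yau equation}

\subsection{The structure equations}

In this section we fix a solution $(\Psi,\omega)$ of \eqref{eq:tCY}, with its riemannian metric and volume form $\vol=\omega^2/2$. Define real two-forms by $\omega_1=\omega$ and $\omega_2+i\omega_3=2\Psi$, so that
$$
d\omega_a=\theta\wedge\omega_a,\qquad a=1,2,3.
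$$
Throughout, $(a,b,c)$ is a cyclic permutation of $(1,2,3)$. At each point there is an oriented orthonormal coframe, with $e^0+ie^1$ and $e^2+ie^3$ of type $(1,0)$, such that
$$
\omega_a=e^0\wedge e^a+e^b\wedge e^c,\qquad \theta=|\theta|e^0.
$$
The second condition can be arranged because $\SU(2)$ acts transitively on $S^3$.

Recall that a real two-form $F$ is anti-self-dual if and only if $F\wedge\omega_a=0$ for all $a$ or, equivalently, $F$ has type $(1,1)$ and $F\wedge\omega=0$. In this case
\begin{equation}\label{eq:asd}
F\wedge F=-|F|^2\vol.
\end{equation}

Consider the smooth one-forms $\theta_a=*(\theta\wedge\omega_a)$. In the coframe above we have $\theta_a=|\theta|e^a$. Hence $\theta\wedge\theta_a-\theta_b\wedge\theta_c$ is anti-self-dual, and
\begin{gather}
\theta\wedge\theta_a+\theta_b\wedge\theta_c=|\theta|^2\omega_a,\label{eq:sd}\\
\theta_a\wedge\omega_a=*\theta,\qquad \theta_b\wedge\omega_a=-\theta_a\wedge\omega_b=\theta\wedge\omega_c.\label{eq:table}
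\end{gather}
Note also that $\theta_1=i(\theta^{0,1}-\theta^{1,0})$, which gives $d^c\omega=\theta_1\wedge\omega=*\theta$.

\begin{proposition}\label{prop:MC}
We have $d\theta_a=-\theta_b\wedge\theta_c$, and $|\theta|$ is constant.
\end{proposition}

\begin{proof}
By \eqref{eq:table}, each of the nine forms $\theta_a\wedge\omega_m$ equals $d^c\omega$ or some $\pm d\omega_l$, and so it is closed. Therefore
$$
0=d(\theta_a\wedge\omega_m)=(d\theta_a+\theta\wedge\theta_a)\wedge\omega_m,\qquad m=1,2,3,
$$
that is, $d\theta_a+\theta\wedge\theta_a$ is anti-self-dual. Subtracting $\theta\wedge\theta_a-\theta_b\wedge\theta_c$, we find that
$$
F_a:=d\theta_a+\theta_b\wedge\theta_c
$$
is anti-self-dual as well. On the other hand,
$$
\sum_aF_a\wedge F_a=d\Big(\sum_a\theta_a\wedge d\theta_a+2\,\theta_1\wedge\theta_2\wedge\theta_3\Big).
$$
Stokes' theorem and \eqref{eq:asd} give $F_a=0$.

In particular $\theta_2\wedge\theta_3$ is closed. Differentiating \eqref{eq:sd} for $a=1$ we obtain
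$$
d|\theta|^2\wedge\omega+|\theta|^2\theta\wedge\omega=-\theta\wedge d\theta_1=\theta\wedge\theta_2\wedge\theta_3=|\theta|^2\theta\wedge\omega.
$$
Thus $d|\theta|^2\wedge\omega=0$, and $|\theta|$ is constant.
\end{proof}

\subsection{The case $\theta\neq0$}

We now integrate the structure equations. Consider the group
$$
G=\RR_{>0}\cdot\SU(2)=\left\{\begin{pmatrix}z_1&-\bar z_2\\ z_2&\bar z_1\end{pmatrix}\;\Big|\; z\in\CC^2\setminus\{0\}\right\}
$$
and the $G$-invariant forms on $\CC^2\setminus\{0\}$
$$
\Psi_0=\frac{dz_1\wedge dz_2}{|z|^2},\qquad \omega_0=i\,\frac{dz_1\wedge d\bar z_1+dz_2\wedge d\bar z_2}{|z|^2}.
$$

\begin{proposition}\label{prop:Hopf}
If $\theta\neq0$, there is a biholomorphism from the universal cover $\tilde X$ to $\CC^2\setminus\{0\}$ which takes the deck group to a subgroup $\Gamma\subset G$, and the lift of $(\Psi,\omega)$ to a positive constant multiple of $(\Psi_0,\omega_0)$. Furthermore, $b_2(X)=0$.
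\end{proposition}

\begin{proof}
The forms $\alpha=\theta+i\theta_1$ and $\beta=\theta_2+i\theta_3$ have type $(1,0)$, and Proposition \ref{prop:MC} gives $d\alpha=\frac12\beta\wedge\bar\beta$ and $d\beta=\frac12(\bar\alpha-\alpha)\wedge\beta$. Equivalently,
$$
d\Theta+\Theta\wedge\Theta=0,\qquad\text{where}\quad\Theta=-\frac12\begin{pmatrix}\alpha&-\bar\beta\\ \beta&\bar\alpha\end{pmatrix}.
$$
Since $\Theta$ takes values in the Lie algebra of $G$, by Frobenius' theorem there is a map $M\colon\tilde X\to G$ with $dM=M\Theta$, unique up to left multiplication by a constant in $G$. Its first column $z\colon\tilde X\to\CC^2\setminus\{0\}$ satisfies
$$
dz=-\frac12M\begin{pmatrix}\alpha\\ \beta\end{pmatrix}.
$$
Hence $z$ is holomorphic and, as $M/|z|\in\SU(2)$,
$$
z^*\omega_0=\frac i4(\alpha\wedge\bar\alpha+\beta\wedge\bar\beta)=\frac{|\theta|^2}2\,\omega,\qquad z^*\Psi_0=\frac14\,\alpha\wedge\beta=\frac{|\theta|^2}2\,\Psi.
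$$
Up to a constant factor, $z$ is thus a local isometry from a complete manifold, and so it is a covering map. The target is simply connected, so $z$ is a biholomorphism. Deck transformations preserve $\Theta$, and therefore they multiply $M$ and $z$ on the left by constants in $G$.

The resulting group $\Gamma$ is discrete and cocompact in $G\cong\RR_{>0}\times\SU(2)$. Hence $\det\colon\Gamma\to\RR_{>0}$ has finite kernel and infinite cyclic image, and $b_1(X)=1$. As $\theta$ has no zeros, $0=\chi(X)=2-2b_1(X)+b_2(X)=b_2(X)$.
\end{proof}

If $\theta=0$ then $\omega$ is K\"ahler, and $b_2(X)>0$. Consequently, either $X$ is K\"ahler and all solutions have $\theta=0$, or $X$ is non-K\"ahler and all solutions have $\theta\neq0$.

\section{Solutions and Aeppli classes}

\subsection{Representatives of Aeppli classes}

The following standard consequence of Hodge theory will serve in both cases. Its last step is Gauduchon's uniqueness argument \cite{Gau84}.

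\begin{lemma}\label{lem:Hodge}
Let $\omega$ be a positive $(1,1)$-form on $X$ with $dd^c\omega=0$. Any real $(1,1)$-form $\eta$ with $dd^c\eta=0$ can be written as
$$
\eta=k\omega+h+(d\xi)^{1,1},
$$
where $k\in\RR$, $h$ is harmonic and anti-self-dual, and $\xi$ is a real one-form.
\end{lemma}

\begin{proof}
Denote anti-self-dual parts by a superscript $-$, and take the Hodge decomposition $\eta^-=h+\frac12d\xi+d^*\zeta$. The operator $*$ preserves harmonic two-forms and exchanges exact and coexact ones. Hence $*h=-h$ and $d^*\zeta=-\frac12*d\xi$, that is, $\eta^-=h+(d\xi)^-$. The real $(1,1)$-form $\eta-h-(d\xi)^{1,1}$ then has no anti-self-dual part, so it equals $f\omega$ for a function $f$. The equation $dd^c(f\omega)=0$ is elliptic and, since $dd^c\omega=0$, it has no term of order zero. By the maximum principle, $f$ is constant.
\end{proof}

\subsection{The non-K\"ahler case}

Suppose that $X$ is non-K\"ahler and admits a solution. By Proposition \ref{prop:Hopf} we can write $X=(\CC^2\setminus\{0\})/\Gamma$ with $\Gamma\subset G$. Equation \eqref{eq:tCY} is invariant under constant rescaling, so $(\Psi_0,\omega_0)$ descends to a solution on $X$. Let $V$ be the vector space of traceless hermitian $2\times2$ matrices which commute with $\Gamma$. For $S\in V$, the path $e^{tS}$ descends to $X$, so $e^S$ induces an element $\varphi_S\in\Aut_0(X)$.

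The first step of the next proof is the classical linearization argument for automorphisms of Hopf surfaces (cf.~\cite{Namba}).

\begin{lemma}\label{lem:all}
The solutions of \eqref{eq:tCY} on $X$ are the pairs
\begin{equation}\label{eq:all}
(\lambda k\,\varphi_S^*\Psi_0,\;k\,\varphi_S^*\omega_0),\qquad k>0,\quad|\lambda|=1,\quad S\in V.
\end{equation}
\end{lemma}

\begin{proof}
These pairs are clearly solutions. Conversely, by Proposition \ref{prop:Hopf} any solution lifts to $k\,\Phi^*(\Psi_0,\omega_0)$, where $k>0$ and $\Phi$ is a biholomorphism of $\CC^2\setminus\{0\}$ with $\Phi\Gamma\Phi^{-1}\subset G$. By Hartogs' theorem applied to $\Phi$ and $\Phi^{-1}$, the map $\Phi$ extends to a biholomorphism of $\CC^2$, which necessarily fixes $0$. Let $L$ be its derivative at $0$. For $\gamma\in\Gamma$ the map $\Phi\gamma\Phi^{-1}$ is linear, so it equals its derivative $L\gamma L^{-1}$. Thus $H=L^{-1}\Phi$ commutes with $\Gamma$, and $H(z)=z+O(|z|^2)$. Choose $\gamma\in\Gamma$ which scales lengths by some $r<1$. For fixed $z$ and $m\to\infty$,
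$$
|H(z)-z|=r^{-m}\,|H(\gamma^mz)-\gamma^mz|=O(r^m),
$$
and hence $\Phi=L$.

Take the polar decomposition $L=sUe^S$, with $s>0$, $U$ unitary, and $S$ traceless hermitian. Since $(sU)^*(\Psi_0,\omega_0)=(\det U\cdot\Psi_0,\omega_0)$, it remains to see that $S\in V$. Write $\gamma\in\Gamma$ as a positive multiple of $u\in\SU(2)$. Then $LuL^{-1}$ lies in $G$ and has determinant one, so $e^Sue^{-S}$ is unitary. This says that $u$ commutes with $e^{2S}$, and hence with $S$.
\end{proof}

\begin{lemma}\label{lem:classes}
The positive Aeppli classes on $X$ are the classes $k[\omega_0]$ with $k>0$. Furthermore, $[\varphi_S^*\omega_0]=[\omega_0]\neq0$ for all $S\in V$.
\end{lemma}

\begin{proof}
As $b_2(X)=0$, Lemma \ref{lem:Hodge} shows that $[\omega_0]$ spans $H^{1,1}_A(X,\RR)$. Let $\theta$ and $\theta_a$ be the one-forms associated with $(\Psi_0,\omega_0)$. For a real $dd^c$-closed $(1,1)$-form $\eta$, comparison of types gives $\theta\wedge d^c\eta=d\eta\wedge\theta_1$. By Stokes' theorem and Proposition \ref{prop:MC},
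$$
\ell(\eta):=\int_X\theta\wedge d^c\eta=\int_X\eta\wedge\theta_2\wedge\theta_3.
$$
The $(1,1)$-form $\theta_2\wedge\theta_3=\frac i2\beta\wedge\bar\beta$ is closed, semipositive and non-zero. Hence $\ell$ vanishes on the forms $(d\xi)^{1,1}$ and is positive on positive forms. It therefore induces an isomorphism $H^{1,1}_A(X,\RR)\cong\RR$, and the first claim follows. Finally, the first expression for $\ell(\eta)$ depends only on the de Rham class of $d^c\eta$. Since $\varphi_S$ is holomorphic and isotopic to the identity, $\ell(\varphi_S^*\omega_0)=\ell(\omega_0)$.
\end{proof}

\subsection{The K\"ahler case}\label{subsec:Kahler}

We use two published results about a compact K\"ahler surface $(X,\omega)$.
\begin{enumerate}[i)]
\item (Yau \cite{Yau}.) If $\mu$ is a smooth positive volume form, any K\"ahler class contains a K\"ahler form whose square is a constant multiple of $\mu$.
\item (Buchdahl \cite[Cor.~15]{Buchdahl}, Lamari \cite{Lamari}.) A closed real $(1,1)$-form $\tau$ is cohomologous to a K\"ahler form if $\int_X\tau^2>0$, $\int_X\tau\wedge\omega>0$, and $\int_C\tau>0$ for every irreducible curve $C\subset X$.
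\end{enumerate}
The uniqueness argument below is Calabi's, in its four-dimensional form (cf.~\cite{Donaldson}).

\begin{proposition}\label{prop:Kahler}
If $X$ is K\"ahler and admits a solution of \eqref{eq:tCY}, then each positive Aeppli class contains a solution, which is unique up to a constant phase in $\Psi$.
\end{proposition}

\begin{proof}
Every solution $(\Psi,\omega)$ has $\theta=0$, so $\omega$ is K\"ahler and $\Psi$ is a holomorphic volume form. Fix one, and let $\eta$ be a positive $(1,1)$-form with $dd^c\eta=0$. By Lemma \ref{lem:Hodge}, $\eta=\tau+(d\xi)^{1,1}$ with $\tau$ closed, real and of type $(1,1)$. Setting $\nu=(d\xi)^{2,0}$, we have $\tau+d\xi=\eta+\nu+\bar\nu$. Therefore
$$
\int_X\tau^2=\int_X(\eta^2+2\nu\wedge\bar\nu),\qquad\int_X\tau\wedge\omega=\int_X\eta\wedge\omega,\qquad\int_C\tau=\int_C\eta
$$
are all positive. By ii) and i), there is a K\"ahler form $\omega'=\tau+d\xi'$ with $\omega'^2/2=k^2\,\Psi\wedge\overline\Psi$ for a constant $k>0$. Then $(k\Psi,\omega')$ is a solution, and $[\omega']=[\eta]$ because $d\xi'$ has type $(1,1)$.

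Now let $(\Psi,\omega)$ and $(\Psi',\omega')$ be any two solutions in the same class. Then $\Psi'=\lambda\Psi$ for a holomorphic, hence constant, function $\lambda$, and $\omega'^2=|\lambda|^2\omega^2$. The form $\delta=\omega'-\omega$ is closed and equal to some $(d\xi)^{1,1}$, so $\int_X\delta\wedge\sigma=0$ for every closed $(1,1)$-form $\sigma$. Taking $\sigma=\omega+\omega'$ gives $|\lambda|=1$. Thus $\delta\wedge(\omega+\omega')=0$ pointwise, and $\delta$ is anti-self-dual for the metric $\omega+\omega'$. Taking $\sigma=\delta$ and using \eqref{eq:asd} for this metric, we conclude that $\delta=0$.
\end{proof}

\subsection{Existence and uniqueness}

We can now put the two cases together.

\begin{theorem}\label{th:main}
Assume that $X$ admits a solution of \eqref{eq:tCY}. Then every positive Aeppli class contains a solution, and any two solutions in the same class are related by
$$
(\Psi',\omega')=(\lambda\,\varphi^*\Psi,\varphi^*\omega),\qquad \lambda\in\CC,\quad |\lambda|=1,\quad \varphi\in\Aut_0(X).
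$$
If $X$ is K\"ahler or $\pi_1(X)$ is non-abelian, one can take $\varphi=\Id$. Otherwise, every positive class contains infinitely many solutions with distinct $\omega$.
\end{theorem}

\begin{proof}
The K\"ahler case is Proposition \ref{prop:Kahler}. In the non-K\"ahler case, by Lemmas \ref{lem:all} and \ref{lem:classes}, a positive class is $k[\omega_0]$ for a unique $k>0$, and the solutions in it are the pairs \eqref{eq:all} with this value of $k$. This proves the first assertion.

The Lee form of $\varphi_S^*\omega_0$ is $-d\log|e^Sz|^2$, which determines the traceless matrix $S$. Hence the metrics of the solutions in a positive class are in bijection with $V$. Finally, $V\neq0$ if and only if $\Gamma\cong\pi_1(X)$ is diagonal in some orthonormal basis. As $\Gamma$ consists of normal matrices, this happens if and only if it is abelian.
\end{proof}

\begin{example}\label{ex:Hopf}
On $X=(\CC^2\setminus\{0\})/\langle2\Id\rangle$, the pairs
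$$
\Psi_t=\frac{dz_1\wedge dz_2}{t|z_1|^2+t^{-1}|z_2|^2},\qquad\omega_t=i\,\frac{t\,dz_1\wedge d\bar z_1+t^{-1}dz_2\wedge d\bar z_2}{t|z_1|^2+t^{-1}|z_2|^2},\qquad t>0,
$$
are solutions with distinct metrics, and they all have the same Aeppli class. The last point can be checked directly: $H^{1,1}_A(X,\RR)$ is one-dimensional, and the area of the elliptic curve $\{z_2=0\}$ does not depend on $t$.
\end{example}

\begin{thebibliography}{99}

\bibitem{ADT} D. Angella, G. Dloussky and A. Tomassini, \emph{On Bott-Chern cohomology of compact complex surfaces}, Ann. Mat. Pura Appl. \textbf{195} (2016), 199--217.

\bibitem{AHS} M. F. Atiyah, N. J. Hitchin and I. M. Singer, \emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London Ser. A \textbf{362} (1978), 425--461.

\bibitem{Belgun} F. A. Belgun, \emph{On the metric structure of non-K\"ahler complex surfaces}, Math. Ann. \textbf{317} (2000), 1--40.

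\bibitem{Boyer} C. P. Boyer, \emph{A note on hyperhermitian four-manifolds}, Proc. Amer. Math. Soc. \textbf{102} (1988), 157--164.

\bibitem{Buchdahl} N. Buchdahl, \emph{On compact K\"ahler surfaces}, Ann. Inst. Fourier \textbf{49} (1999), 287--302.

\bibitem{Donaldson} S. K. Donaldson, \emph{Two-forms on four-manifolds and elliptic equations}, in Inspired by S. S. Chern, World Scientific, 2006, 153--172.

\bibitem{GRST} M. Garcia-Fernandez, R. Rubio, C. S. Shahbazi and C. Tipler, \emph{Canonical metrics on holomorphic Courant algebroids}, arXiv:1803.01873.

\bibitem{GFS} M. Garcia-Fernandez and J. Streets, \emph{Generalized Ricci flow}, University Lecture Series \textbf{76}, Amer. Math. Soc., 2021.

\bibitem{Gau84} P. Gauduchon, \emph{La 1-forme de torsion d'une vari\'et\'e hermitienne compacte}, Math. Ann. \textbf{267} (1984), 495--518.

\bibitem{Gau95} P. Gauduchon, \emph{Structures de Weyl-Einstein, espaces de twisteurs et vari\'et\'es de type $S^1\times S^3$}, J. Reine Angew. Math. \textbf{469} (1995), 1--50.

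\bibitem{GI} P. Gauduchon and S. Ivanov, \emph{Einstein-Hermitian surfaces and Hermitian Einstein-Weyl structures in dimension 4}, Math. Z. \textbf{226} (1997), 317--326.

\bibitem{Kato} Ma. Kato, \emph{Compact differentiable 4-folds with quaternionic structures}, Math. Ann. \textbf{248} (1980), 79--96.

\bibitem{Lamari} A. Lamari, \emph{Le c\^one k\"ahl\'erien d'une surface}, J. Math. Pures Appl. \textbf{78} (1999), 249--263.

\bibitem{Namba} M. Namba, \emph{Automorphism groups of Hopf surfaces}, T\^ohoku Math. J. \textbf{26} (1974), 133--157.

\bibitem{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\bibitem{ZZ} J. Zhang and K. Zhou, \emph{On compact steady pluriclosed soliton surfaces}, arXiv:2608.30638.

\end{thebibliography}

\end{document}
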